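\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\proofparagraph}[1]{\medskip\par\noindent{\itshape #1.} }
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
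\title[Summatory Functions of Regular Sequences: A Short Proof]{Summatory
  Functions of Regular Sequences: A Short Proof via a Difference Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Heuberger, Krenn and Prodinger, building on work of Dumas,
  writes the summatory function of a $q$-regular sequence in terms of Hölder
  continuous periodic fluctuations and identifies their Fourier coefficients
  with residues of a Dirichlet series. A short proof of the complete theorem is
  given. On a logarithmic scale, the summatory function satisfies a first order
  linear difference equation. Solving it gives the fluctuations, the error term
  and the Hölder exponent. The Fourier coefficients are then read off from the
  Laplace transform of a periodic function. Dilation equations, spaces of digit
  sequences, Mellin--Perron summation and Tauberian arguments are not needed.
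\end{abstract}

\maketitle

\section{Introduction}
This note is about the partial sums of $q$-regular sequences. Their asymptotic
behaviour is described by the main theorem of Heuberger, Krenn and
Prodinger~\cite{HKP}, and our aim is to prove all assertions of that theorem by
a short and direct argument. Beyond the Jordan decomposition and basic
analysis, the only result we quote is Dini's test for Fourier series.

Section~\ref{sec:regular} fixes the setting and Section~\ref{sec:main} states
the theorem. The idea of the proof is explained in Section~\ref{sec:idea} and
compared with earlier work in Section~\ref{sec:previous}. The two ingredients
are formulated in Section~\ref{sec:results} and proved in
Sections~\ref{sec:proof-decomposition} and~\ref{sec:proof-fourier};
Section~\ref{sec:proof-main} puts them together.
Appendix~\ref{sec:matrix-products}, which is not needed for the main theorem,
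obtains the refinement for matrix products from the same argument.

\subsection{\texorpdfstring{$q$}{q}-Regular Sequences}\label{sec:regular}
Fix an integer $q\ge2$. A complex sequence $(x(n))_{n\ge0}$ is
\emph{$q$-regular} in the sense of Allouche and Shallit~\cite{AS} if it is the
first component of a sequence of column vectors $v(n)\in\C^d$ satisfying
\begin{equation}\label{eq:representation}
  v(qn+r)=A_rv(n)\qquad\text{for $0\le r<q$ and $n\ge0$}
\end{equation}
with matrices $A_0$, \dots, $A_{q-1}\in\C^{d\times d}$. Thus $x(n)=e_1v(n)$
with $e_1=(1,0,\dots,0)$.

We fix a norm on $\C^d$, use the induced norm for matrices, and let $R>0$ be
such that $\norm{A_{r_1}\dotsm A_{r_\ell}}=O(R^\ell)$ uniformly in $\ell$ and
the digits $r_1$, \dots, $r_\ell$. As $v(n)$ arises from $v(0)$ by applying one
matrix for each digit of $n$, we have
\begin{equation}\label{eq:growth}
  v(n)=O(n^{\log_qR})\qquad\text{for $n\ge1$.}
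\end{equation}

\subsection{Main Result}\label{sec:main}
Let $C\coloneqq A_0+\dots+A_{q-1}$, let $\sigma(C)$ be its spectrum, and let
$m(\lambda)$ be the maximal size of a Jordan block of $C$ with eigenvalue
$\lambda$, where $m(\lambda)=0$ for $\lambda\notin\sigma(C)$. Put
$M\coloneqq\max\{m(\lambda)\colon\abs{\lambda}=R\}$. The objects of interest
are
\begin{equation*}
  X(t)\coloneqq\sum_{0\le n<t}x(n),\qquad
  \calX(s)\coloneqq\sum_{n\ge1}n^{-s}x(n),\qquad
  \calV(s)\coloneqq\sum_{n\ge1}n^{-s}v(n),
\end{equation*}
where $t\ge1$ is real. For $\lambda\ne0$, we take the principal value of
$\log\lambda$ and write $\lambda^u\coloneqq\exp(u\log\lambda)$ and
\begin{equation*}
  s_{\lambda\ell}\coloneqq\log_q\lambda+\frac{2\ell\pi i}{\log q}
  \qquad\text{for $\ell\in\Z$.}
\end{equation*}

\begin{theorem}[{\cite[Theorem~1]{HKP}}]\label{thm:main}
  There are $1$-periodic continuous functions $\Phi_{\lambda k}$, indexed by
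  $\lambda\in\sigma(C)$ with $\abs{\lambda}>R$ and $0\le k<m(\lambda)$, such
  that the following statements hold.
  \begin{enumerate}
  \item\label{it:expansion} For integers $N\to\infty$,
    \begin{equation*}
      X(N)=\sum_{\substack{\lambda\in\sigma(C)\\\abs{\lambda}>R}}
      N^{\log_q\lambda}\sum_{0\le k<m(\lambda)}(\log_qN)^k
      \Phi_{\lambda k}(\log_qN)+O\bigl(N^{\log_qR}(\log N)^M\bigr).
    \end{equation*}
    If all eigenvalues of $C$ have absolute value larger than $R$, the formula
    is exact for all $N\ge1$.
  \item\label{it:hoelder} Every $\alpha$ with
    $0<\alpha<\log_q(\abs{\lambda}/R)$ is a Hölder exponent of
    $\Phi_{\lambda k}$.
  \item\label{it:dirichlet} The series $\calV(s)$ is absolutely and locally
    uniformly convergent for $\Re s>\log_qR+1$. It has a meromorphic
    continuation to $\Re s>\log_qR$, where
    \begin{equation}\label{eq:functional}
      (I-q^{-s}C)\calV(s)=\sum_{1\le n<q}n^{-s}v(n)
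      +q^{-s}\sum_{0\le r<q}A_r\sum_{k\ge1}\binom{-s}{k}
      \Bigl(\frac rq\Bigr)^k\calV(s+k)
    \end{equation}
    holds with an absolutely and locally uniformly convergent right-hand side.
    Every pole $s$ in this half plane satisfies $q^s\in\sigma(C)$.
  \item\label{it:fourier} For every $u\in\R$, we have
    $\Phi_{\lambda k}(u)=\sum_{\ell\in\Z}\varphi_{\lambda k\ell}
    \exp(2\ell\pi iu)$ with
    \begin{equation}\label{eq:residue}
      \varphi_{\lambda k\ell}=\frac{(\log q)^k}{k!}
      \Res\biggl(\frac{\bigl(x(0)+\calX(s)\bigr)(s-s_{\lambda\ell})^k}{s},\
      s=s_{\lambda\ell}\biggr).
    \end{equation}
  \end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof-main}. In~\cite{HKP},
part~\eqref{it:fourier} carries the additional condition $\abs{\lambda}>1/q$.
It was dropped in~\cite{HK}, and we do not need it either.

\subsection{Idea of the Proof}\label{sec:idea}
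We work with the vector-valued step function
\begin{equation*}
  W(u)\coloneqq\sum_{0\le n<q^u}v(n)\qquad\text{for real $u\ge0$.}
\end{equation*}
Summing~\eqref{eq:representation} shows that $W(u+1)$ and $CW(u)$ differ by
fewer than $q$ terms of the sequence. Hence
\begin{equation*}
  W(u+1)=CW(u)+O(R^u).
\end{equation*}
For eigenvalues with $\abs{\lambda}\le R$, iterating this equation down to
$u\in[0,1)$ gives the error term. For eigenvalues with $\abs{\lambda}>R$,
iterating it up to infinity shows that $C^{-u-j}W(u+j)$ converges as
$j\to\infty$. The limit is $1$-periodic by its very form. Its Hölder continuity
follows from the same error bound, although $W$ itself is not continuous.

At that point the expansion is known for all real $u$, so no inversion formula
is required to link it to the Dirichlet series. The Laplace transform of
$X(q^u)$ is essentially $\calX(s)/s$, and the residues of the Laplace transform
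of a periodic function are its Fourier coefficients.

\subsection{Relation to Previous Work}\label{sec:previous}
The asymptotic expansion goes back to Dumas~\cite{Dumas13,Dumas14}, who obtains
the fluctuations and their Hölder continuity from systems of dilation
equations. In~\cite{HKP}, the fluctuations are built on a space of infinite
digit sequences and then shown to descend to the real line. Their Fourier
coefficients are found by combining growth estimates on vertical lines,
Mellin--Perron summation of higher order, a uniqueness lemma and an extension
of the pseudo-Tauberian argument of Flajolet, Grabner, Kirschenhofer, Prodinger
and Tichy~\cite{FGKPT}. Heuberger and Krenn~\cite{HK} shortened that proof by
means of generating functions. Theirs is the simplest earlier proof of the whole
theorem known to us; it still rests on Mellin--Perron summation and the
pseudo-Tauberian argument. None of the steps just listed occurs below.

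The tools we use instead have a history of their own. For the Rudin--Shapiro
sequence, Brillhart, Erdős and Morton~\cite{BEM} define the fluctuation as a
limit of rescaled partial sums and relate its Fourier coefficients to the poles
of the Dirichlet series. Limits of rescaled sums also motivate the dilation
equations of Dumas, and~\cite{Dumas14} considers a Mellin transform in
connection with the Fourier coefficients. Hwang, Janson and
Tsai~\cite{HJT17,HJT22} solve scalar divide-and-conquer recurrences by
interpolating them to real arguments and iterating. Closest to our
Section~\ref{sec:proof-decomposition} is Zhou~\cite[Section~2]{Zhou}, who counts
representations with a non-standard digit set by a telescoping scaling limit and
a short interval estimate; there, the sequence is non-negative and a single
exponent occurs.

Solving the expanding and the contracting part of a linear difference equation
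in opposite directions is a standard device. Section~\ref{sec:proof-fourier} is
a periodic version of the direct mapping principle for Mellin transforms; see
Flajolet, Gourdon and Dumas~\cite{FGD}. For~\eqref{eq:functional}, we use the
same binomial expansion as~\cite{HKP} and, for automatic sequences, Allouche,
Mendès France and Peyrière~\cite{AMP}. Our contribution is the observation that
these elementary tools suffice for Theorem~\ref{thm:main} in full, with
arbitrary complex eigenvalues and Jordan blocks.

\section{Results}\label{sec:results}

\subsection{Definitions and Notations}\label{sec:definitions}
Let $P_\lambda$ be the projection onto the generalised eigenspace of $C$ for
$\lambda$ along the other generalised eigenspaces. These projections commute
with $C$, their sum is $I$, and $(C-\lambda I)^{m(\lambda)}P_\lambda=0$.

For $\lambda\in\sigma(C)\setminus\{0\}$, the matrix
$Z_\lambda\coloneqq(C/\lambda-I)P_\lambda$ is nilpotent. Therefore
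$L_\lambda\coloneqq\log(I+Z_\lambda)=Z_\lambda-Z_\lambda^2/2+\dotsb$ is a
finite sum, and $L_\lambda^{m(\lambda)}=0$. For $u\in\R$, we define
\begin{equation}\label{eq:real-powers}
  C_\lambda^u\coloneqq\lambda^u\exp(uL_\lambda)P_\lambda
  =\lambda^u\sum_{0\le k<m(\lambda)}\frac{u^k}{k!}L_\lambda^kP_\lambda.
\end{equation}
Then $C_\lambda^{u+u'}=C_\lambda^uC_\lambda^{u'}$, we have
$C_\lambda^j=C^jP_\lambda$ for integers $j\ge0$, and
\begin{equation}\label{eq:power-bound}
  \norm{C_\lambda^u}=O\bigl(\abs{\lambda}^u(1+\abs{u})^{m(\lambda)-1}\bigr)
  \qquad\text{for $u\in\R$.}
\end{equation}
Implicit constants may depend on the linear representation, on $R$ and on the
chosen Hölder exponent, but never on $u$, $h$, $j$ or $n$.

\subsection{Decomposition into Periodic Fluctuations}
The first ingredient describes the contribution of a single eigenvalue.

\begin{theorem}\label{thm:decomposition}
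  Let $\lambda\in\sigma(C)$. The following estimates hold for real $u\ge0$.
  \begin{enumerate}
  \item If $\abs{\lambda}<R$, then $P_\lambda W(u)=O(R^u)$.
  \item If $\abs{\lambda}=R$, then
    $P_\lambda W(u)=O\bigl(R^u(1+u)^{m(\lambda)}\bigr)$.
  \item If $\abs{\lambda}>R$, then
    \begin{equation}\label{eq:large}
      P_\lambda W(u)=C_\lambda^u\Psi_\lambda(u)+O(R^u)
      \quad\text{with}\quad
      \Psi_\lambda(u)\coloneqq\lim_{j\to\infty}C_\lambda^{-u-j}W(u+j),
    \end{equation}
    where $j$ runs through the integers. The error term is zero if $q^u$ is an
    integer. The limit $\Psi_\lambda$ exists on $\R$, is $1$-periodic, and is
    Hölder continuous for every exponent $\alpha$ with
    $0<\alpha<\log_q(\abs{\lambda}/R)$.
  \end{enumerate}
\end{theorem}
The proof is given in Section~\ref{sec:proof-decomposition}.

\begin{example}
  For the binary sum of digits $x(n)$, take $v(n)=(x(n),1)^\top$, $A_0=I$,
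  $A_1=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and $1<R<2$.
  The only eigenvalue of $C$ is $2$, and
  $C_2^u=2^u\bigl(\begin{smallmatrix}1&u/2\\0&1\end{smallmatrix}\bigr)$. The
  second component of $\Psi_2(u)$ is
  $\lim_{j\to\infty}2^{-u-j}\ceil{2^{u+j}}=1$. So~\eqref{eq:large} becomes
  Delange's formula~\cite{Delange}
  $X(N)=\frac12N\log_2N+Ne_1\Psi_2(\log_2N)$.
\end{example}

\subsection{Fourier Coefficients}
The second ingredient applies to arbitrary sequences.

\begin{theorem}\label{thm:fourier}
  Let $R>0$ and $M\ge0$, and let $\Lambda$ be a finite set of complex numbers
  of absolute value larger than $R$. Let $(x(n))_{n\ge0}$ be any complex
  sequence such that
  \begin{equation}\label{eq:real-expansion}
    X(q^u)=\sum_{\lambda\in\Lambda}\lambda^u\sum_{0\le k<m(\lambda)}
    u^k\Phi_{\lambda k}(u)+O\bigl(R^u(1+u)^M\bigr)
    \qquad\text{for real $u\ge0$}
  \end{equation}
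  with positive integers $m(\lambda)$ and $1$-periodic continuous functions
  $\Phi_{\lambda k}$. Set
  $\varphi_{\lambda k\ell}\coloneqq\int_0^1\Phi_{\lambda k}(u)
  \exp(-2\ell\pi iu)\,\dd u$.

  Then $(x(0)+\calX(s))/s$ extends meromorphically to $\Re s>\log_qR$. Its
  poles there are among the $s_{\lambda\ell}$ with $\lambda\in\Lambda$ and
  $\ell\in\Z$, and its principal part at $s_{\lambda\ell}$ is
  \begin{equation}\label{eq:principal-part}
    \sum_{0\le k<m(\lambda)}\frac{k!}{(\log q)^k}\,
    \frac{\varphi_{\lambda k\ell}}{(s-s_{\lambda\ell})^{k+1}}.
  \end{equation}
  In particular, \eqref{eq:residue} holds.
\end{theorem}
The proof is given in Section~\ref{sec:proof-fourier}. In contrast to the
corresponding result in \cite[Appendix~A.5]{HKP}, nothing is assumed about the
continuation or the growth of $\calX$.

\section{Decomposition into Periodic Fluctuations: Proof of
  Theorem~\ref{thm:decomposition}}\label{sec:proof-decomposition}
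Let $E(u)\coloneqq W(u+1)-CW(u)$. All we need to know about $W$ is contained in
the following lemma.

\begin{lemma}\label{lem:short-sums}
  Let $u\ge0$.
  \begin{enumerate}
  \item\label{it:defect} We have $E(u)=O(R^u)$, and $E(u)=0$ if $q^u$ is an
    integer.
  \item\label{it:increment} We have $W(u+h)-W(u)=O(R^u)$ for
    $0\le h\le q^{-u}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $N=\ceil{q^u}$. By~\eqref{eq:representation},
  $CW(u)=\sum_{0\le n<N}\sum_{0\le r<q}v(qn+r)=\sum_{0\le n<qN}v(n)$. Thus
  \begin{equation*}
    E(u)=-\sum_{q^{u+1}\le n<qN}v(n)\qquad\text{and}\qquad
    W(u+h)-W(u)=\sum_{q^u\le n<q^{u+h}}v(n).
  \end{equation*}
  The first sum is empty if $q^u=N$. Both ranges of summation lie in
  $[q^u,q^{u+2}]$ and have length less than $q$; for the second one, this
  follows from $q^h-1\le(q-1)h$ for $0\le h\le1$. Hence each sum has at most
  $q$ terms, and each term is $O(R^u)$ by~\eqref{eq:growth}.
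\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
  We treat the error terms first and then the fluctuations.

  \proofparagraph{Small Eigenvalues}
  Let $\abs{\lambda}\le R$ and $J=\floor{u}$. Iterating the definition of $E$
  gives
  \begin{equation*}
    W(u)=C^JW(u-J)+\sum_{0\le j<J}C^jE(u-j-1).
  \end{equation*}
  As $W$ is bounded on $[0,1]$,
  Lemma~\ref{lem:short-sums}\,\eqref{it:defect} yields
  \begin{equation}\label{eq:small}
    P_\lambda W(u)=O\biggl(R^u\sum_{0\le j\le J}R^{-j}
    \norm{C^jP_\lambda}\biggr).
  \end{equation}
  By~\eqref{eq:power-bound}, the sum is bounded if $0<\abs{\lambda}<R$ and is
  $O((1+u)^{m(\lambda)})$ if $\abs{\lambda}=R$. If $\lambda=0$, only its first
  $m(0)$ terms can be non-zero. This proves the first two assertions.

  \proofparagraph{Large Eigenvalues}
  Let $\abs{\lambda}>R$ and fix $0<\alpha<\log_q(\abs{\lambda}/R)$.
  By~\eqref{eq:power-bound},
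  \begin{equation}\label{eq:decay}
    R^j\norm{C_\lambda^{-j}}=O(q^{-\alpha j})\qquad\text{for $j\ge0$.}
  \end{equation}
  We have
  $C_\lambda^{-j-1}W(u+j+1)-C_\lambda^{-j}W(u+j)=C_\lambda^{-j-1}E(u+j)$, and
  this is $O(R^uq^{-\alpha j})$ by
  Lemma~\ref{lem:short-sums}\,\eqref{it:defect} and~\eqref{eq:decay}. Summing
  over $j\ge0$ shows that the limit
  $G(u)\coloneqq\lim_{j\to\infty}C_\lambda^{-j}W(u+j)$ exists for $u\ge0$ and
  that
  \begin{equation}\label{eq:G}
    G(u)=P_\lambda W(u)+\sum_{j\ge0}C_\lambda^{-j-1}E(u+j)
    =P_\lambda W(u)+O(R^u).
  \end{equation}
  If $q^u$ is an integer, then so is every $q^{u+j}$, and the series vanishes.

  Hence $\Psi_\lambda(u)=C_\lambda^{-u}G(u)$ exists for $u\ge0$. Replacing $u$
  by $u+1$ only shifts the index $j$ in the definition of $\Psi_\lambda$, so
  $\Psi_\lambda$ exists on $\R$ and is $1$-periodic. As
  $G(u)=C_\lambda^u\Psi_\lambda(u)$, we have proved~\eqref{eq:large}.

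  \proofparagraph{Hölder Continuity}
  Let $0\le u\le1$ and $0<h\le1/q$, and choose the integer $j\ge0$ with
  $q^{-j-2}<h\le q^{-j-1}$. Then $h\le q^{-(u+j)}$, so \eqref{eq:G} and
  Lemma~\ref{lem:short-sums}\,\eqref{it:increment} give
  $G(u+j+h)-G(u+j)=O(R^j)$. By periodicity of $\Psi_\lambda$ and
  by~\eqref{eq:decay},
  \begin{equation}\label{eq:hoelder}
    G(u+h)-G(u)=C_\lambda^{-j}\bigl(G(u+j+h)-G(u+j)\bigr)
    =O(q^{-\alpha j})=O(h^\alpha).
  \end{equation}
  From $\abs{\lambda}^\ell\le\norm{C^\ell}=O(q^\ell R^\ell)$ we get
  $\abs{\lambda}\le qR$ and thus $\alpha<1$. On $[0,2]$, the function $G$ is
  bounded by~\eqref{eq:G} and $u\mapsto C_\lambda^{-u}$ is smooth. Therefore
  \eqref{eq:hoelder} implies
  $\Psi_\lambda(u+h)-\Psi_\lambda(u)=O(h^\alpha+h)=O(h^\alpha)$. Since
  $\Psi_\lambda$ is periodic and bounded, this holds for all $u\in\R$ and
  $h>0$.
\end{proof}

\section{Fourier Coefficients: Proof of
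  Theorem~\ref{thm:fourier}}\label{sec:proof-fourier}
\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
  Write $\calL[g](s)\coloneqq(\log q)\int_0^\infty g(u)q^{-su}\,\dd u$. We
  apply $\calL$ to each term of~\eqref{eq:real-expansion}.

  \proofparagraph{Left-Hand Side and Error Term}
  By~\eqref{eq:real-expansion}, $x(n)$ grows at most polynomially. For large
  $\Re s$, we may thus substitute $t=q^u$ and integrate term by term:
  \begin{equation*}
    \calL[X(q^u)](s)=\sum_{n\ge0}x(n)\int_{\max\{n,1\}}^\infty t^{-s-1}\,\dd t
    =\frac{x(0)+\calX(s)}{s}.
  \end{equation*}
  The transform of the error term converges absolutely and is analytic for
  $\Re s>\log_qR$.

  \proofparagraph{Main Terms}
  We split the integral at the integers and sum a geometric series. For large
  $\Re s$, this gives
  \begin{equation*}
    \calL[\lambda^u\Phi_{\lambda k}(u)](s)
    =\frac{\log q}{1-\lambda q^{-s}}
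    \int_0^1\lambda^uq^{-su}\Phi_{\lambda k}(u)\,\dd u.
  \end{equation*}
  The first factor is meromorphic on $\C$, and its poles are the
  $s_{\lambda\ell}$, all simple with residue $1$. The integral is entire and
  equals $\varphi_{\lambda k\ell}$ at $s=s_{\lambda\ell}$. So the principal
  part at $s_{\lambda\ell}$ is $\varphi_{\lambda k\ell}/(s-s_{\lambda\ell})$.

  Applying $\bigl(-\frac1{\log q}\frac{\dd}{\dd s}\bigr)^k$ turns the left-hand
  side into $\calL[\lambda^uu^k\Phi_{\lambda k}(u)](s)$ and the principal part
  into the $k$th summand of~\eqref{eq:principal-part}. It remains to add up
  over $k$ and $\lambda$. Different $\lambda$ do not share a pole, because
  $q^{s_{\lambda\ell}}=\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We prove the four parts in order.

  \proofparagraph{Expansion and Hölder Continuity}
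  For $\abs{\lambda}>R$ and $0\le k<m(\lambda)$, set
  \begin{equation*}
    \Phi_{\lambda k}(u)\coloneqq\frac1{k!}\,e_1L_\lambda^k\Psi_\lambda(u).
  \end{equation*}
  We have $X(q^u)=\sum_{\lambda\in\sigma(C)}e_1P_\lambda W(u)$. Thus
  Theorem~\ref{thm:decomposition} and~\eqref{eq:real-powers}
  yield~\eqref{eq:real-expansion} with
  $\Lambda=\{\lambda\in\sigma(C)\colon\abs{\lambda}>R\}$. For $u=\log_qN$, the
  eigenvalues in $\Lambda$ contribute no error. This is
  part~\eqref{it:expansion}, and part~\eqref{it:hoelder} is inherited from
  $\Psi_\lambda$.

  \proofparagraph{Dirichlet Series}
  Convergence for $\Re s>\log_qR+1$ follows from~\eqref{eq:growth}. For such
  $s$, we use~\eqref{eq:representation} and expand $(qn+r)^{-s}$ by the
  binomial series:
  \begin{equation*}
    \calV(s)=\sum_{1\le n<q}n^{-s}v(n)+q^{-s}\sum_{0\le r<q}A_r
    \sum_{n\ge1}\sum_{k\ge0}\binom{-s}{k}\Bigl(\frac rq\Bigr)^kn^{-s-k}v(n).
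  \end{equation*}
  The terms with $k=0$ contribute $q^{-s}C\calV(s)$. Let $S$, $\delta>0$. On
  the set where $\abs{s}\le S$ and $\Re s\ge\log_qR+\delta$, the rest of the
  double series is majorised by a constant multiple of
  \begin{equation*}
    \sum_{k\ge1}\binom{S+k-1}{k}\Bigl(1-\frac1q\Bigr)^k
    \sum_{n\ge1}n^{-1-\delta}\le q^S\zeta(1+\delta).
  \end{equation*}
  So we may sum over $n$ first, which gives~\eqref{eq:functional}. The same
  bound shows that the right-hand side of~\eqref{eq:functional} converges
  absolutely and locally uniformly for $\Re s>\log_qR$, and hence is analytic
  there. The matrix $(I-q^{-s}C)^{-1}$ is meromorphic and has poles only where
  $q^s\in\sigma(C)$. Multiplying by it gives the continuation, and
  part~\eqref{it:dirichlet} follows.

  \proofparagraph{Fourier Series}
  As~\eqref{eq:real-expansion} holds, Theorem~\ref{thm:fourier} shows that the
  Fourier coefficients of $\Phi_{\lambda k}$ are given by~\eqref{eq:residue}.
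  Dini's test~\cite[Chapter~II, \S\,6]{Zygmund} states that the Fourier series
  of an integrable $1$-periodic function $\Phi$ converges to $\Phi(u)$ at every
  $u$ for which $(\Phi(u+h)-\Phi(u))/h$ is absolutely integrable near $h=0$. By
  part~\eqref{it:hoelder}, this applies to $\Phi_{\lambda k}$ at every $u$,
  which proves part~\eqref{it:fourier}.
\end{proof}

\appendix
\section{Matrix Products}\label{sec:matrix-products}
In \cite[Appendix~A.3]{HKP}, the expansion is also given for the matrices
$f(n)$ defined by $f(0)=I$ and $f(qn+r)=A_rf(n)$ for $qn+r>0$. With
$F(t)\coloneqq\sum_{0\le n<t}f(n)$, the missing relation at $0$ leads to
\begin{equation}\label{eq:F-recurrence}
  F(qN)=CF(N)+I-A_0\qquad\text{for integers $N\ge1$.}
\end{equation}
We remove the constant term by subtracting a particular solution. With $P_1=0$
if $1\notin\sigma(C)$, let $K\coloneqq(I-C+P_1)^{-1}(I-P_1)(I-A_0)$ and
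\begin{equation*}
  Q(u)\coloneqq K+\sum_{0\le k<m(1)}\binom{u}{k+1}(C-I)^kP_1(I-A_0).
\end{equation*}
From $(I-C)K=(I-P_1)(I-A_0)$ and
$\binom{u+1}{k+1}=\binom{u}{k+1}+\binom uk$, we get
\begin{equation}\label{eq:Q-recurrence}
  Q(u+1)=CQ(u)+I-A_0.
\end{equation}

\begin{corollary}
  Let $R>0$ be as before, and let the row vector $w$ satisfy
  $w(C-\lambda I)^m=0$ and $w'\coloneqq w(C-\lambda I)^{m-1}\ne0$. Then, for
  integers $N\ge2$,
  \begin{equation*}
    wF(N)-wQ(\log_qN)=
    \begin{cases}
      O(N^{\log_qR})&\text{if $\abs{\lambda}<R$,}\\
      O\bigl(N^{\log_qR}(\log N)^m\bigr)&\text{if $\abs{\lambda}=R$,}\\
      N^{\log_q\lambda}\sum_{0\le k<m}(\log_qN)^k\Phi_k(\log_qN)
      &\text{if $\abs{\lambda}>R$,}
    \end{cases}
  \end{equation*}
  where the $\Phi_k$ are $1$-periodic and Hölder continuous for every positive
  exponent below $\log_q(\abs{\lambda}/R)$. If, in the third case, $w'A_r=w'$
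  for all $r$, then $\Phi_{m-1}$ is the constant $w'/(q^{m-1}(m-1)!)$.
\end{corollary}
\begin{proof}
  We repeat Section~\ref{sec:proof-decomposition} with
  $W(u)\coloneqq F(q^u)-Q(u)$. The bound~\eqref{eq:growth} holds for $f$, and
  \eqref{eq:F-recurrence} and~\eqref{eq:Q-recurrence} give
  $E(u)=-\sum_{q^{u+1}\le n<q\ceil{q^u}}f(n)$. So
  Lemma~\ref{lem:short-sums}\,\eqref{it:defect} is unchanged. The polynomial
  $Q$ is constant unless $1\in\sigma(C)$. In that case $1\le qR$, so
  $Q(u+h)-Q(u)=O(R^u(1+u)^d)$ for $0\le h\le q^{-u}$. Hence
  Lemma~\ref{lem:short-sums}\,\eqref{it:increment} holds up to a factor
  $(1+u)^d$. It is used only for~\eqref{eq:hoelder}, where this factor is
  harmless because $\alpha<\log_q(\abs{\lambda}/R)$ is a strict inequality.

  Thus Theorem~\ref{thm:decomposition} holds for this $W$, and we multiply it
  by $w=wP_\lambda$. For $\lambda\ne0$ we have $wL_\lambda^m=0$, so $m$ replaces
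  $m(\lambda)$ in~\eqref{eq:real-powers}, \eqref{eq:power-bound} and the
  estimate of~\eqref{eq:small}. This gives the formula with
  $\Phi_k=wL_\lambda^k\Psi_\lambda/k!$.

  If $w'A_r=w'$ for all $r$, then $\lambda=q$ and
  $w'W(u)=\ceil{q^u}w'-w'K$. Therefore
  $w'\Psi_\lambda(u)=\lim_{j\to\infty}q^{-u-j}w'W(u+j)=w'$, and the last claim
  follows from $wL_\lambda^{m-1}=wZ_\lambda^{m-1}=w'/q^{m-1}$.
\end{proof}

\begin{remark}
  For $\lambda\ne1$, we have $wQ(u)=wK$. For $\lambda=1$, the polynomial
  $wQ(u)$ equals $u^mw'(I-A_0)/m!$ plus terms of lower degree, which can be
  moved into the $O$-term or into the $\Phi_k$. This gives the form stated
  in~\cite{HKP}.
\end{remark}

\end{document}
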